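\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RV}{T^{\mathrm{RV}}}

\title{Sharp Size Bounds for Testing Firm Conduct\\ with Weak Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Rivers--Vuong (RV) test selects among models of firm conduct, but it can over-reject when instruments are weak. Existing theory for this problem assumes homoskedasticity and measures size by simulation. We drop the assumption and prove a sharp, closed-form size bound that holds for every nonsingular covariance matrix and every number $d$ of instruments. It comes with a valid diagnostic and a power guarantee. The $F$-statistic now in use can diverge under heteroskedasticity while the nominal 5\% test rejects a true null over 13.9\% of the time. Under homoskedasticity we find the size exactly: it is 5\% for $3\le d\le7$ and $\Pr(\chi^2_d>4\cdot1.96^2)$ for $d\ge8$.
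\end{abstract}

\section{Introduction}

Counterfactuals in oligopoly depend on how firms set prices. Excluded instruments can discriminate among models of this behavior (Berry and Haile, 2014). When every candidate may be misspecified, the test of Rivers and Vuong (2002) asks which one fits better. Its normal approximation fails near degeneracy, where the instruments falsify neither model.

Duarte, Magnolfi, S{\o}lvsten, and Sullivan (2024), henceforth DMSS, recast this failure as a weak instrument problem. Their main result, Proposition 4, gives the joint limit of the RV statistic and an effective $F$-statistic under homoskedasticity.\footnote{Numbering follows the December 2023 version, arXiv:2301.06720.} By simulating the limit they obtain critical values for $F$, and they report that a 5\% test has size at most 7.5\% with two to nine instruments. They expect $F$ to stay informative without homoskedasticity. The question matters because applications, including theirs, cluster by market and estimate demand in a first step.

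In this paper, we remove the homoskedasticity assumption. We show that RV rejects a true null no more often than a $z$-test with a bias of $\delta$ standard errors, where $\delta$ is determined by instrument strength and by estimable eigenvalues. The inequality has no remainder term, holds for any number of instruments, and is sharp for every $\delta$. It yields a diagnostic with closed-form critical values. We also bound power from below, whereas DMSS consider its best case. A new diagnostic is needed: under heteroskedasticity, $F$ can be arbitrarily large while size exceeds 13.9\%.

We then return to homoskedasticity and solve the worst-case size problem analytically. With three to seven instruments there is no distortion at all. With eight or more, the size is an explicit chi-squared tail probability. The 7.5\% claim of DMSS is thus true for two to eight instruments and narrowly false for nine.

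Our approach to diagnosis follows Staiger and Stock (1997) and Stock and Yogo (2005). Montiel Olea and Pflueger (2013) made the analogous step away from homoskedasticity for the bias of IV estimators. In the limit, RV is a Wald test of a quadratic restriction on a normal mean. Glonek (1993) and Drton and Xiao (2016) study such tests at the singular point, and the latter bound the squared statistic there by $\chi^2_k/4$ when there are $k$ variables. Our bounds cover the whole null space.

A complementary literature replaces the test. See Shi (2015) and Schennach and Wilhelm (2017) for likelihood models, and Andrews and Mikusheva (2016), Bei and Navjeevan (2026), and Ding and Yap (2026) for curved or quadratic hypotheses. Shi's correction targets a trace bias that also appears below. We study the unmodified statistic that applied work reports.

Section 2 sets up the problem. Section 3 treats general covariance matrices and Section 4 the homoskedastic case. Section 5 concludes, and Appendix A contains all proofs.

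\section{Testing Environment}

Let $p_i$ be price, $\Delta_{mi}$ the markup implied by model $m\in\{1,2\}$, and $z_i\in\mathbb R^d$ the instruments, all net of observed cost shifters. The lack of fit of model $m$ is $Q_m=g_m'Wg_m$, where $g_m=E[z_i(p_i-\Delta_{mi})]$ and $W=E[z_iz_i']^{-1}$. The null is $Q_1=Q_2$. With hats denoting sample analogs, define
\[
X_n=\sqrt n\begin{pmatrix}\hat W^{1/2}\hat g_1\\ \hat W^{1/2}\hat g_2\end{pmatrix},\qquad
h_n=\sqrt n\begin{pmatrix}W^{1/2}g_1\\ W^{1/2}g_2\end{pmatrix},\qquad
J=\begin{pmatrix}I_d&0\\0&-I_d\end{pmatrix}.
\]
Given an estimator $\hat\Sigma$ of the variance of $X_n$, the RV statistic is
\[
\RV=\frac{\sqrt n(\hat Q_1-\hat Q_2)}{\hat\sigma_{\rm RV}}=\frac{X_n'JX_n}{2(X_n'J\hat\Sigma JX_n)^{1/2}},
\qquad n\hat\sigma^2_{\rm RV}=4X_n'J\hat\Sigma JX_n .
\]
The test concludes for model 2 if $\RV>c$ and for model 1 if $\RV<-c$. At the 5\% level, $c=\Phi^{-1}(0.975)\approx1.96$. Here $\Phi$ and $\varphi$ are the standard normal distribution function and density.

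\begin{assumption}
$X_n-h_n\xrightarrow{d}N(0,\Sigma)$ and $\hat\Sigma\xrightarrow{p}\Sigma$, where $\Sigma$ is positive definite.
\end{assumption}

DMSS establish such convergence for iid data in their Lemma A.1. Their Appendix C adjusts $\hat\Sigma$ for clustering and demand estimation. Instruments are \emph{weak} if $h_n$ has a finite limit. \emph{Homoskedasticity} means that $\Sigma=\Sigma_0\otimes I_d$ for a $2\times2$ matrix $\Sigma_0$. We impose it only in Section 4.

\section{Weak Instruments without Homoskedasticity}

\subsection{The Limit Problem}

Let $A=\Sigma^{1/2}J\Sigma^{1/2}$. Its eigenvalues are those of $J\Sigma$, so they are consistently estimable, and exactly $d$ of them are positive.

\begin{proposition}\label{p:limit}
Suppose Assumption 1 holds. If $h_n\to h$, let $\theta=\Sigma^{-1/2}h$ and $Z\sim N(\theta,I_{2d})$. Then $n(Q_1-Q_2)\to\theta'A\theta$ and, jointly,
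\[
\RV\xrightarrow{d}T=\frac{Z'AZ}{2\norm{AZ}},\qquad \frac{n\hat\sigma^2_{\rm RV}}4\xrightarrow{d}\norm{AZ}^2 .
\]
If $\norm{h_n}\to\infty$ and $Q_1=Q_2$, then $\RV\xrightarrow{d}N(0,1)$.
\end{proposition}

Asymptotic size is therefore governed by $\Pr(|T|>c)$ on the cone $\theta'A\theta=0$.

To state the DMSS diagnostic, let $\sigma_1^2,\sigma_2^2,\sigma_{12}$ be the traces of the $d\times d$ blocks of $\Sigma$, divided by $d$. Write $\Sigma^{1/2}Z=(X_1',X_2')'$. The limits of their two statistics are
\[
\rho^2=\frac{(\sigma_1^2-\sigma_2^2)^2}{(\sigma_1^2+\sigma_2^2)^2-4\sigma_{12}^2},\qquad
F=\frac{1-\rho^2}{2d}\,\frac{\sigma_2^2\norm{X_1}^2+\sigma_1^2\norm{X_2}^2-2\sigma_{12}X_1'X_2}{\sigma_1^2\sigma_2^2-\sigma_{12}^2}.
\]
They call the instruments strong when $F$ exceeds a critical value that depends on $\rho^2$ and $d$.

\begin{proposition}\label{p:fail}
Let $d\ge2$ and $c=\Phi^{-1}(0.975)$. There is a sequence of iid heteroskedastic designs with weak instruments, $Q_1=Q_2$, and a fixed $\rho^2<1$, along which $F\to\infty$ in probability while $\Pr(|T|>c)>0.139$.
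\end{proposition}

Hence no finite critical value for $F$ that depends only on $(\rho^2,d)$ can certify a size of 0.075, 0.10, or 0.125. The reason is that $F$ grows with any lack of fit. That includes lack of fit which both models share and which is estimated almost without noise, and such a component does nothing to stabilize the denominator of $\RV$.

\subsection{A Sharp Bound}

We measure strength by $r=\norm{A\theta}$. Let $a_0\le a_1$ be the smallest and largest positive eigenvalues of $A$. Let $b_0\le b_1$ be the smallest and largest absolute values of its negative eigenvalues. Set $\kappa_-=a_0-b_1$ and $\kappa_+=a_1-b_0$, and define
\begin{align*}
B(\delta)&=\max\big\{\tr A+b_1-c^2\kappa_-+\delta^2\kappa_+,\ \ -\tr A+a_1+c^2\kappa_+-\delta^2\kappa_-\big\},\\
\bar\alpha(\delta)&=\Phi(\delta-c)+\Phi(-\delta-c).
\end{align*}
The two entries in the maximum have a positive sum, so $B(\delta)>0$. The function $\bar\alpha$ is the size of a two-sided $z$-test with bias $\delta$.

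\begin{proposition}\label{p:main}
Let $c>0$ and $\delta>0$. The following hold for every $d\ge1$ and every positive definite $\Sigma$.
\begin{enumerate}
\item[(i)] If $\theta'A\theta\le0$ and $2\delta r\ge B(\delta)$, then $\Pr(T>c)\le\Phi(\delta-c)$.
\item[(ii)] If $\theta'A\theta=0$ and $2\delta r\ge B(\delta)$, then $\Pr(|T|>c)\le\bar\alpha(\delta)$.
\item[(iii)] The supremum of $\Pr(|T|>c)$ over all $(d,\Sigma,\theta)$ allowed in (ii) equals $\bar\alpha(\delta)$.
\item[(iv)] Let $\gamma\ge0$ and $\tau=(r^2+\tr A^2)^{1/2}$. Then $\Pr(T>c)\ge\Phi(\gamma)$ whenever
\[
\theta'A\theta\ \ge\ 2(c+\gamma)\tau-\tr A+a_1+\gamma^2b_1+2c\gamma\norm A,
\]
where $\norm A=\max\{a_1,b_1\}$.
\end{enumerate}
Parts (i) and (iv) also hold with the two models interchanged.
\end{proposition}

Part (i) bounds the probability of concluding for a model that does not fit better. Part (ii) bounds size. At the 5\% level, the choices $\delta=0.46$, $0.65$, and $0.79$ give $\bar\alpha(\delta)$ below $0.075$, $0.10$, and $0.125$. Sharpness in (iii) is established with many instruments, but the bound is nearly attained with one. For $d=1$ and $\delta=0.46$, the worst case is within $10^{-9}$ of $\bar\alpha(\delta)$.

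Part (iv) gives a gap in fit that the test is guaranteed to detect with probability $\Phi(\gamma)$, under any form of misspecification. Its leading term $2(c+\gamma)\tau$ is the familiar strong instrument expression.

\subsection{Diagnosing Weak Instruments}

Because $E\norm{AZ}^2=r^2+\tr A^2$, the denominator of the RV statistic itself measures $r$. Let hats denote quantities computed from $\hat\Sigma$, and define
\[
F^*=\frac{n\hat\sigma^2_{\rm RV}}{4\tr\hat A^2},\qquad
cv(\delta)=\frac1{\tr\hat A^2}\Bigg[\bigg(\frac{\hat B(\delta)^2}{4\delta^2}+\tr\hat A^2\bigg)^{1/2}+\Phi^{-1}(0.95)\norm{\hat A}\Bigg]^2 .
\]

\begin{corollary}\label{c:diag}
Suppose Assumption 1 holds and $c=\Phi^{-1}(0.975)$.
\begin{enumerate}
\item[(i)] If $h_n\to h$ and $2\delta r\le B(\delta)$, then $\limsup\Pr(F^*>cv(\delta))\le0.05$.
\item[(ii)] If $Q_1=Q_2$, then for any sequence $h_n$,
$\limsup\Pr\big(|\RV|>c\text{ and }F^*>cv(\delta)\big)\le\bar\alpha(\delta)$.
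\end{enumerate}
\end{corollary}

A researcher who targets a size of 0.075 compares $F^*$ with $cv(0.46)$. This takes one eigenvalue computation and no lookup table. By (ii), the guarantee covers the whole two-step rule that reports a rejection only when the diagnostic is passed.

\section{Exact Size under Homoskedasticity}

Under homoskedasticity the null distribution depends on $\rho^2$ and on strength. We first reduce the worst case to one dimension and then solve it. For $r\ge0$, let $R^2$ be noncentral $\chi^2_d$ with noncentrality $r^2$, and let $R\ge0$. Define
\[
S_d(r)=\Pr\Big(\big|R-\sqrt{r^2+c^2}\,\big|>c\Big).
\]

\begin{proposition}\label{p:exact}
Let $\alpha_d^*$ be the supremum of $\Pr(|T|>c)$ over all positive definite homoskedastic $\Sigma$ and all $\theta$ with $\theta'A\theta=0$.
\begin{enumerate}
\item[(i)] For all $d\ge1$ and $c>0$, we have $\alpha^*_d=\sup_{r\ge0}S_d(r)$. The supremum is approached as $\rho^2\to1$.
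\item[(ii)] Let $c=\Phi^{-1}(0.975)$. Then $\alpha_1^*>0.139$, $\ 0.056<\alpha_2^*<0.075$, and
\[
\alpha_d^*=\begin{cases}0.05,&3\le d\le7,\\ \Pr(\chi^2_d>4c^2),&d\ge8.\end{cases}
\]
\end{enumerate}
\end{proposition}

So the nominal 5\% test has correct size at every instrument strength if and only if it uses three to seven instruments. For $d=8,9,10,20$ the size is $0.0524$, $0.0814$, $0.1193$, and $0.7551$. Proposition \ref{p:fail} shows that the safe range does not survive heteroskedasticity.

\section{Conclusion}

One inequality controls the size of the RV test under heteroskedasticity, clustering, and first-step estimation, and no smaller function of $\delta$ can replace it. The resulting diagnostic needs only the variance estimate that the test already uses. Under homoskedasticity, the size is now known in closed form for three or more instruments.

We leave two matters open. Our bound is sharp over the class of all designs, but it can be conservative for a given $\Sigma$. We also have not determined the worst-case size over all $\Sigma$ and all strengths for fixed $d\ge2$. Our results show that it is at least $\max\{0.139,\Pr(\chi^2_d>4c^2)\}$ at the 5\% level.

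\section*{References}
{\small\setlength{\parindent}{0pt}
Amos, D. E. (1974). Computation of modified Bessel functions and their ratios. \emph{Math. Comp.} 28, 239--251.\par
Andrews, I. and A. Mikusheva (2016). A geometric approach to nonlinear econometric models. \emph{Econometrica} 84, 1249--1264.\par
Bei, X. and M. Navjeevan (2026). Inference under first-order degeneracy. arXiv:2602.07377.\par
Berry, S. and P. Haile (2014). Identification in differentiated products markets using market level data. \emph{Econometrica} 82, 1749--1797.\par
Biane, P. (1997). On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46, 705--718.\par
Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 207--216.\par
Chen, J. and H. Rubin (1986). Bounds for the difference between median and mean of gamma and Poisson distributions. \emph{Statist. Probab. Lett.} 4, 281--283.\par
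Ding, R. and L. Yap (2026). IV inference robust to weak identification and treatment effect heterogeneity. arXiv:2612.42488.\par
Drton, M. and H. Xiao (2016). Wald tests of singular hypotheses. \emph{Bernoulli} 22, 38--59.\par
Duarte, M., L. Magnolfi, M. S{\o}lvsten, and C. Sullivan (2024). Testing firm conduct. \emph{Quant. Econ.} 15, 571--606.\par
Glonek, G. (1993). On the behaviour of Wald statistics for the disjunction of two regular hypotheses. \emph{J. R. Stat. Soc. B} 55, 749--755.\par
Kwapie\'n, S. (1994). A remark on the median and the expectation of convex functions of Gaussian vectors. \emph{Probability in Banach Spaces 9}, 271--272.\par
Montiel Olea, J. L. and C. Pflueger (2013). A robust test for weak instruments. \emph{J. Bus. Econ. Statist.} 31, 358--369.\par
Rivers, D. and Q. Vuong (2002). Model selection tests for nonlinear dynamic models. \emph{Econom. J.} 5, 1--39.\par
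Schennach, S. and D. Wilhelm (2017). A simple parametric model selection test. \emph{J. Amer. Statist. Assoc.} 112, 1663--1674.\par
Shi, X. (2015). A nondegenerate Vuong test. \emph{Quant. Econ.} 6, 85--121.\par
Staiger, D. and J. Stock (1997). Instrumental variables regression with weak instruments. \emph{Econometrica} 65, 557--586.\par
Stock, J. and M. Yogo (2005). Testing for weak instruments in linear IV regression. In \emph{Identification and Inference for Econometric Models}, Cambridge University Press.\par
Sudakov, V. and B. Tsirelson (1978). Extremal properties of half-spaces for spherically invariant measures. \emph{J. Soviet Math.} 9, 9--18.\par
Zolotarev, V. (1986). \emph{One-Dimensional Stable Distributions}. American Mathematical Society.\par}

\appendix
\section{Proofs}

Write $f(x)=x'Ax$, and let $P_\theta$ be the law $N(\theta,I)$. For a Borel set $E$, let $E^\gamma=\{x+w:x\in E,\ \norm w\le\gamma\}$. We use two classical inequalities:
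\begin{align}
\Phi^{-1}(P_\theta(E^\gamma))&\ge\Phi^{-1}(P_\theta(E))+\gamma,\label{iso}\\
\Phi^{-1}(P_\theta(E))&\le\Phi^{-1}(P_{\tilde\theta}(E))+\norm{\theta-\tilde\theta}.\label{np}
\end{align}
The first is Gaussian isoperimetry (Borell, 1975; Sudakov and Tsirelson, 1978). The second follows from the Neyman--Pearson lemma. We begin with three lemmas.

\begin{lem}\label{l:sep}
Suppose two sets are at distance at least $2c$, and each has $P_\theta$-probability at most $\Phi(\delta-c)$, where $\delta\ge0$. Then their union has probability at most $\bar\alpha(\delta)$.
\end{lem}

\begin{proof}
Write the probabilities as $\Phi(x_1-c)\ge\Phi(x_2-c)$. By \eqref{iso}, $x_1+x_2\le0$. The sum of the probabilities is therefore at most $\bar\alpha(\max\{x_1,0\})$, and $\bar\alpha$ increases on $[0,\infty)$.
\end{proof}

\begin{lem}\label{l:ball}
If $f(z)>2c\norm{Az}$ and $\norm{x-z}\le c$, then $f(x)>c^2\kappa_-$.
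\end{lem}

\begin{proof}
Work in an eigenbasis of $A$ and let $\nu=f(z)/(2c^2)$, so that $\norm{Az}<c\nu$. Every eigenvalue satisfies $\lambda^2\ge a_0\lambda$. Hence $\norm{Az}^2\ge a_0f(z)$, which gives $\nu>2a_0$.

Put $\mu=\nu-\kappa_->b_1$. Since $\mu\nu-a_0b_1=(\nu-a_0)(\nu+b_1)>0$, the number $k=\mu\nu/(\mu\nu-a_0b_1)$ exceeds one. For every eigenvalue $\lambda$,
\[
\frac{\mu\lambda}{\lambda+\mu}-k\Big(\lambda-\frac{\lambda^2}\nu\Big)=\frac{k\lambda(\lambda-a_0)(\lambda+b_1)}{\nu(\lambda+\mu)}\ge0 .
\]
Minimizing $f(x)+\mu\norm{x-z}^2$ coordinate by coordinate now gives
\[
f(x)+\mu c^2\ge\sum_j\frac{\mu\lambda_jz_j^2}{\lambda_j+\mu}\ge k\Big(f(z)-\frac{\norm{Az}^2}\nu\Big)>\nu c^2 .\qedhere
\]
\end{proof}

The next lemma bounds the median of a quadratic form. The case $b=0$ is due to Kwapie\'n (1994), and Chen and Rubin (1986) give a sharper bound for central chi-squares. The proof uses a steepest descent contour, as in Zolotarev (1986). The equations for the contour also arise in free convolution (Biane, 1997).

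\begin{lem}\label{l:med}
Let $Z\sim N(\theta,I)$, and let $C$ be symmetric with eigenvalues at least $-b$, where $b\ge0$. Then $\Pr(Z'CZ>E[Z'CZ]+b)\le1/2$.
\end{lem}

\begin{proof}
It suffices to treat the case where $-b<0$ is an eigenvalue. The positive semidefinite case follows by appending a mean-zero coordinate with eigenvalue $-b$ and letting $b\to0$. Let the eigenvalues be $\lambda_1=-b,\lambda_2,\dots$, all in $[-b,a]$ with $a>0$. Let $v=C\theta$ in the eigenbasis, and let $Y=Z'CZ-E[Z'CZ]-b$.

\medskip\noindent\textbf{Step (1)} For small real $t$,
\[
Ee^{tY}=\frac{e^{K(t)}}{\sqrt{1+2bt}},\qquad K(t)=\int\frac{2t^2}{1-2t\mu}\,m(d\mu).
\]
The measure $m$ has mass $v_j^2$ at each $\lambda_j$. For each $j\ge2$ it also has density $|\mu|$ between $0$ and $\lambda_j$, because $-\frac12\log(1-2t\lambda)-t\lambda=\int_0^\lambda2t^2\mu(1-2t\mu)^{-1}d\mu$.

For fixed $\mu$, the function $2t^2/(1-2t\mu)$ is the cumulant generating function of a centered normal or compound Poisson variable. We may thus add to $m$ both $\epsilon$ times Lebesgue measure on $[-b,a]$ and an atom $\epsilon$ at zero. This adds to $Y$ an independent term that vanishes as $\epsilon\to0$. Since $(0,\infty)$ is open, it is enough to prove $\Pr(Y>0)\le1/2$ after this change.

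Let $m_0=m(\{0\})>0$ and let $\sigma^2$ be the total mass of $m$. The Lebesgue part contributes $\epsilon t\log\frac{1+2bt}{1-2at}$ to $K$. The explicit formulas then show that $K$ is holomorphic in the upper half-plane, and that uniformly there
\begin{equation}\label{growth}
K(t)=2m_0t^2+O(|t|)\quad\text{as }|t|\to\infty .
\end{equation}

\noindent\textbf{Step (2)} We construct a path $t(y)$, $y>0$, in the upper half-plane with $K(t(y))=-y/2$. With $\zeta=1/(2t)$, the equation reads $y\zeta+\int m(d\mu)/(\zeta-\mu)=0$. For non-real $\zeta$, its imaginary and real parts give
\begin{equation}\label{path}
y=\int\frac{m(d\mu)}{|\zeta-\mu|^2},\qquad 2y\operatorname{Re}\zeta=\int\frac{\mu\,m(d\mu)}{|\zeta-\mu|^2}.
\end{equation}
Hence $-b\le2\operatorname{Re}\zeta\le a$. By Cauchy--Schwarz, $|\zeta|\le\sigma/\sqrt y$. The Lebesgue part of $m$ and the first equality keep $\zeta$ away from the real axis while $y$ is bounded. The derivative $y-\int m(d\mu)/(\zeta-\mu)^2$ is nonzero by \eqref{path} and the strict triangle inequality.

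Near the origin $K(t)=2\sigma^2t^2+O(|t|^3)$, so there is a solution $t(y)=i\sqrt y/(2\sigma)+O(y)$ for small $y$. The implicit function theorem continues it to all $y>0$. As $y\to\infty$ we have $|t(y)|\to\infty$, and \eqref{growth} shows that $\operatorname{Re}t(y)$ stays bounded.

\medskip\noindent\textbf{Step (3)} Let $\omega=\sqrt{1+2bt}$, which lies in the first quadrant. For small $t_0>0$, Laplace inversion gives
\[
\Pr(Y>0)=\frac1\pi\operatorname{Im}\int_{t_0}^{t_0+i\infty}e^{K(t)}\frac{dt}{t\omega},
\qquad \frac{dt}{t\omega}=d\log\frac{\omega-1}{\omega+1}.
\]
By \eqref{growth} and Cauchy's theorem, we may replace the contour by a real segment, a vanishing arc around zero, and the path $t(y)$. The segment contributes nothing and the arc contributes $1/2$. Let $\vartheta(y)\in(0,\pi)$ be the argument of $(\omega-1)/(\omega+1)$ along the path, so that $\vartheta(0+)=\pi/2$. Integrating by parts,
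\[
\Pr(Y>0)=\frac12+\frac1\pi\int_0^\infty e^{-y/2}d\vartheta(y)=\frac1{2\pi}\int_0^\infty\vartheta(y)e^{-y/2}dy .
\]
On the path, $|\omega|^4=1+4b|t|^2(2\operatorname{Re}\zeta+b)\ge1$. So $(\omega-1)/(\omega+1)$ has nonnegative real part, and $\vartheta\le\pi/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit}]
The first part follows by continuous mapping, since $\norm{AZ}>0$ almost surely. For the second, $h_n'Jh_n=0$. The numerator of $\RV$ is $2h_n'J(X_n-h_n)+O_p(1)$, and the denominator is $2(h_n'J\Sigma Jh_n)^{1/2}(1+o_p(1))$. The ratio converges to $N(0,1)$ along every subsequence on which $h_n/\norm{h_n}$ converges.
\end{proof}

For the next two proofs, let $R$ be as in Section 4 and note that
\begin{equation}\label{Sd}
S_d(r)=\Pr\big(|R^2-r^2|>2cR\big),\qquad S_d(r)\to2\Phi(-c)\ \text{ as }r\to\infty .
\end{equation}
With $s=\sqrt{r^2+c^2}$ and $\varepsilon\sim N(0,1)$,
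\begin{equation}\label{S1}
S_1(r)=\bar\alpha(s-r)-\Pr(|\varepsilon+s+r|\le c).
\end{equation}
At the 5\% level this gives $S_1(1.5)\approx0.1400$.

Suppose $A$ has eigenvalues $1$ and $-b$, each $d$ times. Let the corresponding blocks $Z_+,Z_-$ of $Z$ have means of norm $r$ and $r/\sqrt b$. This is a homoskedastic null design. As $b\to0$, we have $b\norm{Z_-}^2\to r^2$ and $b^2\norm{Z_-}^2\to0$ in probability, so
\begin{equation}\label{attain}
\norm{A\theta}\to r,\qquad \rho^2\to1,\qquad\Pr(|T|>c)\to S_d(r).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:fail}]
Let $z_i$ be uniform on the $2d$ points $\pm\sqrt d\,\mathbf e_j$, so that $W=I_d$. Set $p_i-\Delta_{mi}=z_i'\bar h/\sqrt n+e_{mi}$ for both models, where $\bar h=(1.5,\epsilon^{-1/2},0,\dots,0)'$. Then $Q_1=Q_2$. Given $z_i$, let $e_{1i}$ and $e_{2i}$ be independent centered normals. Their variances are $(1,\eta^2)$ if $j=1$ and $\epsilon^2(1,\eta^2)$ otherwise. Thus
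\[
\Sigma=\operatorname{diag}(1,\eta^2)\otimes\operatorname{diag}(1,\epsilon^2,\dots,\epsilon^2),\qquad \rho^2=(1-\eta^2)^2/(1+\eta^2)^2 .
\]
As $\epsilon\to0$, we have $F\ge(1-\rho^2)\norm{X_1}^2/(2d\sigma_1^2)\to\infty$. Coordinates $j\ge2$ add $O_p(\epsilon^{1/2})$ to $Z'AZ$ and $O_p(\epsilon)$ to $\norm{AZ}^2$. So $T$ converges to
\[
\frac{Y_1^2-Y_2^2}{2(Y_1^2+\eta^2Y_2^2)^{1/2}},\qquad Y_1\sim N(1.5,1),\quad Y_2\sim N(1.5,\eta^2),
\]
with $Y_1,Y_2$ independent. Its rejection probability tends to $S_1(1.5)>0.139$ as $\eta\to0$. Fix a small $\eta$, and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $E_\pm=\{x:\pm f(x)>2c\norm{Ax}\}$.

For (i), every eigenvalue satisfies $\lambda(\lambda-a_1)(\lambda+b_0)\le0$. Hence $\theta'A^3\theta\le\kappa_+r^2+a_1b_0f(\theta)\le\kappa_+r^2$. Since $B(\delta)>0$, we have $r>0$. Let $\tilde\theta=\theta-\delta A\theta/r$. Then
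\[
f(\tilde\theta)\le-2\delta r+\delta^2\kappa_+\le c^2\kappa_--\tr A-b_1 .
\]
Lemma \ref{l:med} gives $P_{\tilde\theta}(f>c^2\kappa_-)\le1/2$, so $P_\theta(f>c^2\kappa_-)\le\Phi(\delta)$ by \eqref{np}. By Lemma \ref{l:ball}, the $c$-neighborhood of $E_+$ lies in $\{f>c^2\kappa_-\}$. Now \eqref{iso} gives $P_\theta(E_+)\le\Phi(\delta-c)$. Replacing $A$ by $-A$ interchanges the models and leaves $B(\delta)$ unchanged.

For (ii), take $x\in E_+$ and $\tilde x\in E_-$. Then
\[
2c(\norm{Ax}+\norm{A\tilde x})<f(x)-f(\tilde x)=(Ax+A\tilde x)'(x-\tilde x),
\]
so $\norm{x-\tilde x}>2c$. Apply (i) to both tails, and then Lemma \ref{l:sep}.

For (iii), use the designs in \eqref{attain}, scaled so that $2\delta\norm{A\theta}=B(\delta)$. For large $d$, letting $b\to0$ gives rejection probability $S_d(r_d)$ with $r_d=(d-c^2+\delta^2)/(2\delta)$. Write $R^2-r_d^2=2r_d\varepsilon_1+\norm\varepsilon^2$ with $\varepsilon\sim N(0,I_d)$. As $d\to\infty$, we have $R/r_d\to1$ and $\norm\varepsilon^2/(2r_d)\to\delta$ in probability. By \eqref{Sd}, $S_d(r_d)\to\bar\alpha(\delta)$.

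The remark in the text on $d=1$ uses the same designs. At the 5\% level with $\delta=0.46$, we get $B(\delta)\to c^2-\delta^2$, so $s-r=\delta$ and $s+r=c^2/\delta$ in \eqref{S1}.

For (iv), let $z\notin E_+$ and $\norm{x-z}\le\gamma$. Expanding $f(z)$ around $x$ gives
\[
f(x)\le f(z)+2\gamma\norm{Ax}+\gamma^2b_1\le2(c+\gamma)\norm{Ax}+\gamma^2b_1+2c\gamma\norm A .
\]
Let $C=A-(c+\gamma)A^2/\tau$. Since $2\norm{Ax}\le\tau+\norm{Ax}^2/\tau$, the hypothesis implies
\[
x'Cx\le(c+\gamma)\tau+\gamma^2b_1+2c\gamma\norm A\le E[Z'CZ]-a_1 .
\]
The eigenvalues of $C$ are at most $a_1$, and $Z'CZ$ has no atoms because $C\ne0$. Lemma \ref{l:med} applied to $-C$ shows that the $\gamma$-neighborhood of the complement of $E_+$ has probability at most $1/2$. By \eqref{iso}, $1-P_\theta(E_+)\le\Phi(-\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:diag}]
By Lemma \ref{l:med} with $C=A^2$, we have $\norm{AZ}\le\tau$ with probability at least $1/2$. The map $x\mapsto\norm{Ax}$ is $\norm A$-Lipschitz, so \eqref{iso} gives $\Pr(\norm{AZ}>\tau+\Phi^{-1}(0.95)\norm A)\le0.05$. Part (i) follows from Proposition \ref{p:limit} and the continuity of $cv$ in $\hat\Sigma$.

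For (ii), pass to a subsequence on which $h_n$ converges or $\norm{h_n}\to\infty$. If $\norm{h_n}\to\infty$, the test has limiting size $0.05$. If $h_n$ converges and $2\delta r\ge B(\delta)$, use Proposition \ref{p:main}(ii). Otherwise use part (i) and $0.05\le\bar\alpha(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exact}]
Step (1) proves (i). The remaining steps take $c=\Phi^{-1}(0.975)$, so $c^2\approx3.84146$.

\medskip\noindent\textbf{Step (1): Reduction.} The eigenvalues of $A$ are $a$ and $-b$, each $d$ times. Rescale so that $a+b=1$, and let $\rho=a-b$. The statistic depends only on the norms of the blocks $Z_+$ and $Z_-$. Under the null we may therefore rotate their means so that $\sqrt a\,\theta_+=\sqrt b\,\theta_-$. Then $V=\sqrt aZ_+-\sqrt bZ_-$ is $N(0,I_d)$ and is independent of $P=\sqrt bZ_++\sqrt aZ_-$. Substitution gives
\[
Z'AZ=\rho\norm V^2+2\sqrt{ab}\,P'V,\qquad \norm{AZ}^2=\norm{\rho V+\sqrt{ab}\,P}^2+ab\norm V^2 .
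\]
Drop the last term and condition on $P$. If $\rho=0$, then $|T|\le|P'V|/\norm P$, which is the absolute value of a standard normal. If $\rho\ne0$, let $w=\sqrt{ab}\,P/\rho$. Then
\[
|T|\le\frac{\big|\norm{V+w}^2-\norm w^2\big|}{2\norm{V+w}},
\]
and the conditional rejection probability is at most $S_d(\norm w)$. Together with \eqref{Sd} and \eqref{attain}, this proves (i).

\medskip\noindent\textbf{Step (2): Derivatives.} Let $d\ge2$ and $r>0$, and define $\eta$ by $\sinh\eta=c/r$. Put $s=\sqrt{r^2+c^2}$, $t=r/s$, and
\begin{gather*}
u_\pm=s\pm c=re^{\pm\eta},\qquad x_\pm=ru_\pm,\\
y=c(s-r)=c^2\tanh(\eta/2),\qquad k=r^2(1-t)=\frac{c^2}{\cosh\eta\,(1+\cosh\eta)} .
\end{gather*}
Then $S_d=U+L$, where $U=\Pr(R>u_+)$ and $L=\Pr(R<u_-)$.

The density of $R$ is $\psi(u)\propto u^{d/2}e^{-u^2/2}I_{d/2-1}(ru)$, where $I_\nu$ is the modified Bessel function. Let $\varrho=I_{d/2}/I_{d/2-1}$, an increasing function. Then $\partial_r\Pr(R\le u)=-\psi(u)\varrho(ru)$. Writing $\psi_\pm=\psi(u_\pm)$ and $\varrho_\pm=\varrho(x_\pm)$, we get
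\[
U'=-\psi_+(t-\varrho_+),\qquad L'=\psi_-(t-\varrho_-).
\]
Amos (1974) proves that, with $\ell=(d-1)/2\ge1/2$ and $x>0$,
\begin{equation}\label{amos}
\frac x{\ell+\sqrt{x^2+(\ell+1)^2}}\le\varrho(x)\le\min\Bigg\{\frac x{\ell+\sqrt{x^2+\ell^2}},\ \frac x{\ell-\frac12+\sqrt{x^2+(\ell+\frac32)^2}}\Bigg\}.
\end{equation}
Since $(su)^2-(ru)^2=c^2u^2$, squaring yields three sign criteria for $u=u_\pm$:
\begin{enumerate}
\item[(a)] $\varrho(ru)\ge t$ if $su\ge\ell$ and $c^2u^2-(d-1)su\ge d$;
\item[(b)] $\varrho(ru)\le t$ if $c^2u\le(d-1)s$;
\item[(c)] $\varrho(ru)\le t$ if $c^2u^2-(d-2)su\le2d$.
\end{enumerate}
The function $\Pi=c^2u_+^2-6su_+=(s+c)(c^3-(6-c^2)s)$ decreases in $r$. It is below $13$ at $r=0$ and above $7$ at $r=2$. The criteria now give the following.
\begin{itemize}
\item $U$ increases for $d=2,3$, and on $[0,2]$ for $d=7$, by (a).
\item $U$ decreases for $d=8$, with $t>\varrho_+$, by (c).
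\item $L$ increases for $d=7,8$, and on $[0,3.5]$ for $d=3$, by (b).
\end{itemize}

\noindent\textbf{Step (3): $S_3\le0.05$.} We show that $S_3$ increases. By Step (2), only $r\ge3.5$ remains. Here $\psi(u)=(u/r)[\varphi(u-r)-\varphi(u+r)]$ and $\varrho(x)=\coth x-1/x$. With $x=ru$,
\[
r^2\psi(u)(\varrho(x)-t)=\varphi(u-r)[x(1-t)-1]+\varphi(u+r)[x(1+t)+1].
\]
Take the difference between $u_+$ and $u_-$, and drop the positive term in $\varphi(u_++r)$. This gives
\[
r^2S_3'\ge2\varphi(c)e^{-(s-r)^2/2}\big[\sinh y-k\sinh(y-\eta)\big]-(1+2r^2)\varphi(2r-c).
\]
We have $k\le c^2/2$ and $y-\eta\le(1-2/c^2)y$. So the bracket is at least $(2-c^2/2)\sinh y\ge0.079y$. For $r\ge3.5$ we have $s-r\le0.512$ and $y\ge3.5/r$. The first term is then at least $0.028/r$, while the second is at most $0.0002/r$. Thus $S_3$ increases to its limit $0.05$.

\medskip\noindent\textbf{Step (4): $S_8\le S_8(0)$ everywhere, and $S_8\le0.05$ for $r\ge2$.} Note that $S_8(0)=\Pr(\chi^2_8>4c^2)\approx0.0524$.

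First let $r\le1$. Then $su_+<9.2$, $\sqrt{x_+^2+25}<6.6$, and $x_+^2+25-(su_+-3)^2=16-\Pi>3$. Hence $3+\sqrt{x_+^2+25}\ge su_++0.2$, and \eqref{amos} gives $t-\varrho_+\ge0.02t$. Because $x^{-3}I_3(x)$ increases, $\psi_+/\psi_-\ge(u_+/u_-)^7e^{-2cs}>50$. So $S_8'\le t\psi_--0.02t\psi_+<0$.

Next let $1\le r\le6$. On $[j,j+1]$, Step (2) gives $S_8\le U(j)+L(j+1)$. The following upper bounds are values of the noncentral $\chi^2_8$ distribution. They come from $\Pr(R>u)=\Pr(N_{u^2/2}\le N_{r^2/2}+3)$, where the $N$'s are independent Poisson variables with the indicated means.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$j$&1&2&3&4&5\\
\midrule
$U(j)\le$&0.0513&0.0484&0.0450&0.0421&0.0398\\
$L(j+1)\le$&0.0001&0.0015&0.0044&0.0074&0.0099\\
\bottomrule
\end{tabular}
\end{center}
The first column sums to less than $S_8(0)$, and the others to less than $0.05$.

Finally let $r\ge6$, so that $\eta\le0.322$, $x_-\ge26.1$, and $k\ge1.779$. We show that $S_8$ increases to $0.05$. Let $m(x)=x(1-\varrho(x))$. Then
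\[
\tfrac72-\tfrac{49}{8x}\le m(x)\le\tfrac72 .
\]
The left inequality follows from the first upper bound in \eqref{amos}. For the right one, the lower bound in \eqref{amos} gives $m\le x\beta/(x+\beta)$ with $\beta=\frac72+\frac{81}{8x}$, and this is at most $\frac72$.

Integrate $(\log\psi)'(u)=7/u-u+r\varrho(ru)$, using $2y\ge3.80\eta$ and $m\ge3.265$ on $[x_-,x_+]$. We get
\[
\log\frac{\psi_+}{\psi_-}=14\eta-2y-\int_{x_-}^{x_+}m(x)\frac{dx}x\le3.67\eta .
\]
Also $r^2(t-\varrho_\pm)=m(x_\pm)e^{\mp\eta}-k$, and $t-\varrho_-\ge t-\varrho_+>0$. Lowering $k$ to $\frac72\kappa$, with $\kappa=0.508$, can only lower their ratio. Therefore
\[
\frac{t-\varrho_-}{t-\varrho_+}\ge\frac{e^\eta-\kappa}{e^{-\eta}-\kappa}\,(1-\xi),\qquad \xi=\frac{1.75\,e^{2\eta}}{r^2(e^\eta-\kappa)} .
\]
The logarithm of the first factor is $\int_{-\eta}^\eta(1-\kappa e^{-v})^{-1}dv$. By convexity of the integrand, it is at least $2\eta/(1-\kappa)\ge4.065\eta$. Moreover $e^{2\eta}/(e^\eta-\kappa)\le2.19$ and $r^{-2}=\sinh\eta/(cr)\le0.0866\eta$. So $\xi\le0.332\eta$ and $\log(1-\xi)\ge-0.372\eta$. Since $4.065-0.372>3.67$, we conclude that $L'>-U'$.

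\medskip\noindent\textbf{Step (5): All $d\ge3$.} Central chi-squares have monotone likelihood ratios in their degrees of freedom. Suppose $Eg(\chi^2_n)\ge0$ and $g$ changes sign at most once. If the change is from $+$ to $-$, then $Eg(\chi^2_{n'})\ge0$ for $0<n'<n$. If it is from $-$ to $+$, the same holds for $n'>n$.

Fix $r$ and let $H=[u_-^2,u_+^2]$. Let $R_3$ be the variable $R$ for $d=3$, and put $g(v)=\Pr(R_3^2+v\in H)-0.95$ for $v\ge0$. Then $Eg(\chi^2_{d-3})=0.05-S_d(r)$. The density of $R_3^2$ is proportional to $e^{-x/2}\sinh(r\sqrt x)$, which is log-concave. So $g+0.95$ is log-concave and $\{g\ge0\}$ is an interval. By Step (3) this interval contains zero. Hence $S_d(r)\le0.05$ implies $S_{d'}(r)\le0.05$ for $3\le d'\le d$.

For $r\ge2$, Step (4) now gives $S_d(r)\le0.05$ for $3\le d\le7$. For $r\le2$, Step (2) gives $S_7(r)\le S_7(2)\le0.05$, and the same conclusion follows. With the limit in \eqref{Sd}, we obtain $\alpha_d^*=0.05$ for $3\le d\le7$.

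For $d>8$, write $R^2=\chi^2_d+Y$ in law. Here $Y\ge0$ is an independent Poisson mixture of chi-squares whose law does not depend on $d$. Put $g(v)=\Pr(v+Y\in H)-\mathbf 1\{v\le4c^2\}$. This function changes sign only from $-$ to $+$, and $Eg(\chi^2_d)=S_d(0)-S_d(r)$. The expectation is nonnegative for $d=8$ by Step (4), and hence for every $d\ge8$.

\medskip\noindent\textbf{Step (6): $d=1,2$.} We have $\alpha^*_1\ge S_1(1.5)>0.139$. For $d=2$, $U$ increases to $0.025$. The tail $L$ increases on $[0,2.2]$ by (c) and decreases on $[2.6,\infty)$ by (a). The noncentral $\chi^2_2$ distribution gives $0.056<L(2.2)<0.057$, so $\alpha_2^*>0.056$.

On $[2.2,2.6]$ we have $t\le0.80$, $x_-\ge2.17$, and $\varrho_-\ge0.69$ by \eqref{amos}. Also
\[
\psi_-=u_-e^{-(r-u_-)^2/2}e^{-x_-}I_0(x_-)\le1.30\cdot0.48\cdot0.30<0.19 .
\]
So $L\le0.057+0.4\cdot0.19\cdot0.11<0.066$ for all $r$. Both tails are then below $\Phi(0.46-c)$, and the two tail events are at distance $2c$. Lemma \ref{l:sep} gives $\alpha^*_2\le\bar\alpha(0.46)<0.075$.
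\end{proof}

\end{document}
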